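\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,hcentering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

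\title{Prescribed torsion fields and the stability degree of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{curves, stable reduction, torsion fields}

\begin{abstract}
We give a short proof of Philip's theorem that the stability degree of curves
of genus $g$ is the Minkowski bound $M(2g)$. The lower bound is obtained by
attaching curves with prescribed $2$-torsion or $3$-torsion fields to a
projective line, and then applying the classical Krasner lemma and Hilbert's
irreducibility theorem.
\end{abstract}

\maketitle

\section{Introduction}

\stepcounter{subsection}

\subsubsection{} Let $C$ be a smooth curve of genus $g\geq 1$ over a number
field $K$. By the theorem of Deligne and Mumford \cite{DM69}, it acquires stable
reduction over a finite extension of $K$. We write $d(C)$ for the least degree
of such an extension, and $d_g^{\mathrm{Cur}}$ for the supremum of $d(C)$ as both
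$K$ and $C$ vary. The purpose of this note is to give a simpler proof of the main
theorem of Philip's paper \cite{Phi26}.

\begin{theo}[Theorem~\ref{theo:main}]
For every $g\geq 1$ we have $d_g^{\mathrm{Cur}}=M(2g)$, where
\[
M(2g)=\prod_{p\text{ prime}}p^{r(2g,p)},\qquad
r(2g,p)=\sum_{i\geq 0}\Big\lfloor\frac{2g}{p^i(p-1)}\Big\rfloor .
\]
\end{theo}

The upper bound comes from the work of Silverberg and Zarhin \cite{SZ98} and of
Philip \cite{Phi22a} on abelian varieties, so the point is to find a curve that
attains it. For particular genera, explicit curves with large wild monodromy
were found earlier by Lehr and Matignon \cite{LM06} and by Chr\'etien and
Matignon \cite{CM13}.

\subsubsection{} The proof in \cite{Phi26} starts, for odd $p$, from stable
curves with many automorphisms and twists them by solutions of Grunwald
problems. Their Jacobians may have a toric part. This calls for a theory of
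finite monodromy for semi-abelian varieties and for an extension of Krasner's
lemma to quasi-finite morphisms. The prime $2$ is treated with filtered
$\varphi$-modules and Serre--Tate theory. The local data are then assembled by
Moret-Bailly's theorem on a moduli space of marked curves.

\medskip

None of these tools is needed here. We prescribe the field generated by the
$\ell$-torsion of the Jacobian, with $\ell=2$ for odd $p$ and $\ell=3$ for $p=2$,
and we never determine an automorphism group or a reduction. Since the curves
need no symmetry, a single line with smooth curves attached to it is enough, and
the same construction serves for all $p$.

\begin{prop}[Proposition~\ref{prop:comb}]
Let $p$ be a prime dividing $M(2g)$. There is a curve $X$ of genus $g$ over
$\Q_p^{\un}$, stable of compact type if $g\geq2$ and elliptic if $g=1$, such that
$p^{r(2g,p)}$ divides the degree of the $\ell$-torsion field of its Jacobian.
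\end{prop}

Over the locus of curves of compact type the $\ell$-torsion is finite \'etale.
One approximation argument therefore makes these curves smooth and global at the
same time.

\subsubsection{} Several ideas are taken from earlier work. The plan of
approximating one singular curve for each prime is that of \cite{Phi26}. So is
the use of subfields of a wreath product extension and of conjugate components,
which appears for $p=2$ in Sections~2.4 and~4.2 of that paper. Konstantinou
\cite{Kon26} also smooths curves of compact type whose Jacobians are Weil
restrictions, in order to produce irreducible Tate modules, and credits the
argument to the MathOverflow user NMarkovBlanket. Prescribing the $3$-torsion of
an elliptic curve by twisting a modular curve is a standard method, see
\cite{RS95}. Finally, Krasner's lemma and Hilbert's theorem are combined as in
Section~4 of \cite{Phi22a}, where the objects are abelian varieties.

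\subsubsection{} The first part of the note recalls how torsion fields control
semi-stable reduction, and includes a proof of the upper bound for completeness.
The second part contains the local construction. The last part passes to number
fields and concludes. The results of \cite{Phi26} on semi-abelian varieties and
on quasi-finite morphisms are neither used nor reproved.

\section{Semi-stable reduction and torsion fields}

\subsection{Notation and classical criteria}

\subsubsection{} Unless stated otherwise, curves are projective and
geometrically connected, and $J(C)=\Pic^0(C)$. A nodal curve is of compact type
if its geometric components are smooth and its dual graph is a tree. Over an
algebraic closure, restriction of line bundles then identifies its Jacobian with
the product of the Jacobians of the components
\cite[Section~9.2, Example~8]{BLR90}.

A smooth curve of genus $g\geq 2$ has stable reduction if and only if its
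Jacobian has semi-stable reduction \cite[Theorem~2.4]{DM69}. In genus $1$ we take
this as the definition, as in \cite{Phi26}. Our example in that genus will be an
elliptic curve.

\subsubsection{}\label{par:notation} The integer $g\geq 1$ is fixed throughout.
To a prime $p$ we attach an integer $h$, a prime $\ell\neq p$ and a $p$-group $Q$
by
\[
(h,\ell,Q)=
\begin{cases}
\big((p-1)/2,\ 2,\ \Z/p\Z\big) & \text{if $p$ is odd},\\
\big(1,\ 3,\ Q_8\big) & \text{if $p=2$},
\end{cases}
\]
where $Q_8$ is the quaternion group, and we set $n=\lfloor g/h\rfloor$. By
Legendre's formula, $r(2g,p)$ equals $n+v_p(n!)$ for odd $p$ and $3g+v_2(g!)$ for
$p=2$. In both cases
\begin{equation}\label{eq:r}
r(2g,p)=n\,v_p(\Card Q)+v_p(n!).
\end{equation}
In particular, $p$ divides $M(2g)$ if and only if $n\geq 1$.

\subsubsection{} Let $A$ be an abelian variety over a non-archimedean local
field $F$ of characteristic $0$, with maximal unramified extension $F^{\un}$. Let
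$q$ be a prime different from the residue characteristic. We use three results
of Grothendieck and Raynaud from \cite[Expos\'e~IX]{SGA7}.
\begin{itemize}
\item[$(a)$] There is a finite extension $F_A/F^{\un}$, Galois over $F$, such
that $A$ is semi-stable over a finite extension $F'/F$ if and only if
$F_A\subset F'F^{\un}$ (Section~4.1).
\item[$(b)$] If $q\geq 3$, then $F_A\subset F^{\un}(A[q])$ (Proposition~4.7).
\item[$(c)$] If $A$ is semi-stable, then inertia acts unipotently on $A[q]$, so
that $[F^{\un}(A[q]):F^{\un}]$ is a power of $q$ (Proposition~3.5).
\end{itemize}

\subsection{Bounding the degree from above and from below}

\subsubsection{} The first statement is known from \cite{SZ98} and \cite{Phi22a}.

\begin{prop}\label{prop:upper}
A principally polarized abelian variety $A$ of dimension $g$ over a number field
$K$ becomes semi-stable over an extension of degree $M(2g)$.
\end{prop}

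\begin{proof}
Let $v$ be a finite place, $F=K_v$ and $e=[F_A:F^{\un}]$. For every large prime
$q$, inertia preserves the Weil pairing on $A[q]$. By $(b)$, the integer $e$ thus
divides
\[
\Card\Sp_{2g}(\F_q)=q^{g^2}\prod_{i=1}^g(q^{2i}-1).
\]
Given a prime $p$, use Dirichlet's theorem to choose $q$ to be a primitive root
modulo $p^2$ if $p$ is odd, and congruent to $3$ modulo $8$ if $p=2$. Then
$v_p(q^{2i}-1)$ is $v_p(\Card Q)+v_p(j)$ if $i=hj$, and is $0$ if $h\nmid i$.
Summing over $i$ and using \eqref{eq:r} gives $v_p(e)\leq r(2g,p)$. Hence $e$
divides $M(2g)$.

A lift of Frobenius defines a section of $\Gal(F_A/F)\to\widehat{\Z}$. The fixed
field $F'$ of its image has degree $e$ over $F$ and satisfies $F'F^{\un}=F_A$.
Enlarging $F'$, we get by $(a)$ an extension of $K_v$ of degree $M(2g)$ over
which $A$ is semi-stable. Do this for all $v$ in a non-empty finite set
containing the places of bad reduction, and approximate monic polynomials
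defining these extensions by a single monic polynomial over $K$. By Krasner's
lemma it defines a field of degree $M(2g)$ over $K$ with the chosen completions,
and $A$ is semi-stable over this field.
\end{proof}

\subsubsection{} For the lower bound, the following remark is all we need.

\begin{lem}\label{lem:lower}
Let $A$ be an abelian variety over a number field $K$ embedded in
$k=\Q_p^{\un}$, and suppose that $p^r$ divides $[k(A[\ell]):k]$. Then $p^r$
divides the degree of every finite extension $L/K$ over which $A$ is semi-stable.
\end{lem}

\begin{proof}
The embedding defines a place $v$ of $K$ with $K_v^{\un}=k$. Let $w$ be a place
of $L$ above $v$. The degree of $L_w^{\un}/k$ is the ramification index $e(w|v)$,
and that of $L_w^{\un}(A[\ell])/L_w^{\un}$ is a power of $\ell$ by $(c)$. Since
$L_w^{\un}(A[\ell])$ contains $k(A[\ell])$ and $\ell\neq p$, we get
$p^r\mid e(w|v)$. We conclude with $[L:K]=\sum_{w\mid v}e(w|v)f(w|v)$.
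\end{proof}

\section{Stable curves with large torsion fields}

In this section we fix a prime $p$ dividing $M(2g)$, we keep the notation
$h,\ell,Q,n$ of paragraph~\ref{par:notation}, and we set $k=\Q_p^{\un}$. By a
theorem of Lang, $k$ and its finite extensions are $C_1$ fields. In particular,
every conic over them has a rational point and their absolute Galois groups have
cohomological dimension at most $1$ \cite[Chapter~II, Sections~3.2--3.3]{Ser97}.

\subsection{Prescribing the torsion field in genus $h$}

\subsubsection{} We begin with a classical fact, a form of which is also used in
\cite{Phi22b}.

\begin{lem}\label{lem:pgroups}
Every finite $p$-group $G$ is a Galois group over $k$.
\end{lem}

\begin{proof}
Let $(\Z/p\Z)^m$ be the Frattini quotient of $G$, and let $F/\Q_p$ be unramified
of degree $m$. By local class field theory, $\Gal(\overline{k}/k)$ surjects onto
$\OO_F^\times=\mu_{p^m-1}\times(1+p\OO_F)$, hence onto
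$(1+p\OO_F)/(1+p^2\OO_F)\simeq(\Z/p\Z)^m$. As the cohomological dimension is at
most $1$, this map lifts to a continuous homomorphism
$\Gal(\overline{k}/k)\to G$ \cite[Chapter~I, Section~3.4]{Ser97}. The lift is
surjective because it is so on the Frattini quotient.
\end{proof}

\subsubsection{} The next lemma provides the components of our curves.

\begin{lem}\label{lem:teeth}
Let $F/k$ be finite and let $F'/F$ be Galois with group $Q$. There is a smooth
curve $D/F$ of genus $h$, with a rational point, such that $F(J(D)[\ell])=F'$.
\end{lem}

\begin{proof}
Suppose that $p$ is odd. Let $f\in F[x]$ be the minimal polynomial of a
generator of $F'$, and let $D$ be the smooth model of $y^2=f(x)$. Since $f$ has
degree $p$, this curve has genus $h$ and a rational point $\infty$. The classes of
the divisors $(a,0)-\infty$, for $a$ a root of $f$, are distinct and generate
$J(D)[2]$. So $F(J(D)[2])$ is the splitting field $F'$ of $f$.

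Suppose that $p=2$. The inclusion $Q_8\subset\SL_2(\F_3)$ makes $V=\F_3^2$ a
Galois module over $F$ with splitting field $F'$. As $\mu_3\subset k$, we can fix
an isomorphism of Galois modules $\bigwedge^2V\simeq\mu_3$. Elliptic curves $D$
with an isomorphism $V\simeq D[3]$ carrying this pairing to the Weil pairing have
a fine moduli space $Y_V$ over $F$. It is a twist of the modular curve $Y(3)$,
which is a projective line minus four points; see \cite{RS95}. Thus $Y_V$ is a
dense open subset of a smooth conic. This conic has a rational point, so it is
$\PP^1_F$, and any point of $Y_V(F)$ gives the required curve.
\end{proof}

\subsection{A construction in genus $g$}

\subsubsection{} We now attach $n$ such curves to a line and let the Galois
group permute them.

\begin{prop}\label{prop:comb}
There is a curve $X/k$ of genus $g$, stable of compact type if $g\geq 2$ and
elliptic if $g=1$, such that $p^{r(2g,p)}$ divides $[k(J(X)[\ell]):k]$.
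\end{prop}

\begin{proof}
Let $P$ be a $p$-Sylow subgroup of $\mathfrak{S}_n$ and let $G=Q^n\rtimes P$. By
\eqref{eq:r} this group has order $p^{r(2g,p)}$, and by Lemma~\ref{lem:pgroups}
we can write $G=\Gal(L/k)$ with $L\subset\overline{k}$.

The group $G$ acts faithfully on the disjoint union of $n$ copies of $Q$, with
$Q^n$ acting by translations and $P$ permuting the copies. Let $G_i$ be the
stabilizer of the $i$-th copy and $N_i$ its pointwise stabilizer, so that
$G_i/N_i\simeq Q$. Let $R\subset\{1,\dots,n\}$ be a set of representatives for
the orbits of $P$, and for $i\in R$ put $F_i=L^{G_i}$ and $F_i'=L^{N_i}$. Then
\[
\Gal(F_i'/F_i)\simeq Q\qquad\text{and}\qquad\sum_{i\in R}[F_i:k]=n.
\]
The conjugates of the $N_i$ for $i\in R$ are $N_1,\dots,N_n$, whose intersection
is trivial. Hence the fields $F_i'$ and their conjugates generate $L$.

\medskip

For $i\in R$, let $D_i/F_i$ be the curve given by Lemma~\ref{lem:teeth} for
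$F_i'/F_i$, and choose a generator $a_i$ of $F_i$ over $k$. After adding suitable
integers to the $a_i$, no two of them are conjugate. If $g>nh$, let $D_\infty/k$
be the smooth model of $y^2=x^{2(g-nh)+1}+1$, which has genus $g-nh$ and a
rational point. If $g=nh$, omit $D_\infty$ from what follows. Embed each of these
curves, over its own base field, in a projective space $\PP^s$ of the same large
dimension, in such a way that it passes through $o=(1:0:\dots:0)$. Consider the
reduced curve
\[
\big(\PP^1\times\{o\}\big)\ \cup\ \big(\{\infty\}\times D_\infty\big)\ \cup\
\bigcup_{i\in R}\ \bigcup_{\tau\colon F_i\to\overline{k}}
\big(\{\tau(a_i)\}\times D_i^{\tau}\big)
\ \subset\ (\PP^1\times\PP^s)_{\overline{k}},
\]
where $\tau$ runs over the $k$-embeddings. It is stable under
$\Gal(\overline{k}/k)$, so it comes from a curve $X$ over $k$.

Call teeth the components other than the line $\PP^1\times\{o\}$. They lie in
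distinct fibers of the first projection, and each meets the line in a single
point, where the two tangent directions are distinct. Therefore $X$ is nodal and
of compact type, its genus is $nh+(g-nh)=g$, and on geometric points
\begin{equation}\label{eq:torsion}
J(X)[\ell]=J(D_\infty)[\ell]\oplus\bigoplus_{i,\tau}J(D_i^\tau)[\ell].
\end{equation}

Let $\sigma\in\Gal(\overline{k}/k)$ act trivially on $J(X)[\ell]$, and let
$i\in R$. In \eqref{eq:torsion}, $\sigma$ sends the summand of the tooth above
$a_i$ onto that of the tooth above $\sigma(a_i)$. These summands are non-zero, so
$\sigma(a_i)=a_i$ and $\sigma$ fixes $F_i$. Its action on the summand
$J(D_i)[\ell]$ is then the natural one, so $\sigma$ fixes
$F_i(J(D_i)[\ell])=F_i'$. Thus the Galois extension $k(J(X)[\ell])$ of $k$
contains every $F_i'$. It therefore contains $L$, which has degree $p^{r(2g,p)}$.

\medskip

All teeth have positive genus, so $X$ is stable when there are at least three of
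them. Otherwise we contract the line, which leaves either one smooth tooth or
two teeth meeting in a node. This contraction is canonical, hence defined over
$k$, and it changes neither the genus nor the Galois module \eqref{eq:torsion}.
If $g=1$ there is a single tooth, and it is an elliptic curve over $k$.
\end{proof}

\section{From local curves to the stability degree}

\subsection{An approximation lemma}

\subsubsection{} We use two classical theorems in the following form.
\begin{itemize}
\item \emph{Krasner's lemma} \cite[Proposition~3.5.74]{Po17}. If $T\to H$ is a
finite \'etale morphism of varieties over a local field $F$, the isomorphism class
of the $F$-scheme $T_y$ is a locally constant function of $y\in H(F)$.
\item \emph{Hilbert's irreducibility theorem} \cite[Chapter~9]{Lan83}. Let $E$ be
a number field and $U\to V$ a connected finite \'etale cover of a dense open subset
of $\Aff^m_E$. Then some point of $V(E)\cap\OO_E^m$ has a connected fiber.
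\end{itemize}

\begin{lem}\label{lem:approx}
Let $H$ be a smooth geometrically irreducible variety over $\Q$, let $U\subset H$
be a dense open subset, and let $S$ be a non-empty finite set of primes. For each
$p\in S$, let $T_p\to H$ be finite \'etale and let $x_p\in H(\Q_p^{\un})$. Then
there are a number field $K$, a point $x\in U(K)$ and embeddings
$K\to\Q_p^{\un}$ such that
\[
(T_p)_x\otimes_K\Q_p^{\un}\simeq(T_p)_{x_p}\qquad\text{for all }p\in S.
\]
\end{lem}

\begin{proof}
Choose $f$ such that each $x_p$ is defined over the unramified extension $E_p$ of
$\Q_p$ of degree $f$. By the Chinese remainder theorem there is a monic integral
polynomial of degree $f$ that is irreducible modulo every $p\in S$. It defines a
number field $E$ with $E\otimes\Q_p\simeq E_p$ for $p\in S$, and we extend scalars
to $E$. After choosing a transcendence basis of the function field and shrinking
$U$, we have a finite \'etale map $\pi\colon U\to V$ onto an open subset of
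$\Aff^m_E$.

By Krasner's lemma, the points $y\in H(E_p)$ with $(T_p)_y\simeq(T_p)_{x_p}$ form
an open neighborhood of $x_p$. Let $\Omega_p$ be its intersection with $U(E_p)$.
This set is not empty. Indeed, $H$ is smooth and irreducible over $E_p$, so a
non-zero function vanishing on $H\setminus U$ near $x_p$ is a non-zero power
series in local coordinates, and cannot vanish on a neighborhood of $x_p$. As
$\pi$ is \'etale, $\pi(\Omega_p)$ is a non-empty open subset of $E_p^m$.

By weak approximation, some $t_0\in E^m$ lies in $\pi(\Omega_p)$ for all $p\in S$.
For a sufficiently divisible integer $N\geq1$, so does every point of
$t_0+N\OO_E^m$. Hilbert's theorem, applied in the coordinates $(t-t_0)/N$, gives
such a point $t$ for which $\pi^{-1}(t)=\Spec K$ with $K$ a field. Let $x\in U(K)$
be the corresponding point. For each $p\in S$, a point of $\Omega_p$ above $t$ is
the image of $x$ under an embedding $K\to E_p\subset\Q_p^{\un}$, and this
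embedding has the required property.
\end{proof}

\subsection{Computing $d_g^{\mathrm{Cur}}$}

\subsubsection{} For $g\geq 2$, Deligne and Mumford show that the Hilbert scheme
over $\Q$ of tricanonically embedded stable curves of genus $g$ is smooth and
geometrically irreducible \cite[Sections~1 and~3]{DM69}. Every stable curve $X$ of
genus $g$ over a field $F\supset\Q$ gives an $F$-point of it, by the choice of a
basis of $H^0(X,\omega_X^{\otimes3})$. Let $H$ be the open subset of curves of
compact type and $U\subset H$ the dense open subset of smooth curves. The relative
$\Pic^0$ of the universal curve is an abelian scheme $\mJ\to H$ by
\cite[Section~9.4, Theorem~1, and Section~9.2, Example~8]{BLR90}.

For $g=1$, let $H=U\subset\Aff^2_\Q$ be defined by $4a^3+27b^2\neq0$, and let $\mJ$
be the elliptic curve $y^2=x^3+ax+b$. In both cases $\mJ[2]$ and $\mJ[3]$ are
finite \'etale over $H$.

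\begin{theo}\label{theo:main}
For every $g\geq 1$ we have $d_g^{\mathrm{Cur}}=M(2g)$.
\end{theo}

\begin{proof}
Proposition~\ref{prop:upper} applied to Jacobians gives
$d_g^{\mathrm{Cur}}\leq M(2g)$.

Let $S$ be the set of prime divisors of $M(2g)$, and write $\ell_p\in\{2,3\}$ for
the prime attached to $p\in S$ in paragraph~\ref{par:notation}. Let $X_p$ be the
curve of Proposition~\ref{prop:comb} and let $x_p\in H(\Q_p^{\un})$ be a point
representing it. Apply Lemma~\ref{lem:approx} with $T_p=\mJ[\ell_p]$. We obtain a
smooth curve $C$ of genus $g$ over a number field $K$, and embeddings
$K\to\Q_p^{\un}$, such that
\[
\Q_p^{\un}\big(J(C)[\ell_p]\big)=\Q_p^{\un}\big(J(X_p)[\ell_p]\big)
\qquad\text{for all }p\in S.
\]
The degree of this field over $\Q_p^{\un}$ is divisible by $p^{r(2g,p)}$. If $C$
has stable reduction over a finite extension $L/K$, Lemma~\ref{lem:lower} thus
shows that $p^{r(2g,p)}$ divides $[L:K]$ for every $p\in S$. Hence $M(2g)$ divides
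$[L:K]$, and $d(C)=M(2g)$.
\end{proof}

\begin{rem}
The Jacobian of $C$ shows that the bound $M(2g)$ is also attained by principally
polarized abelian varieties of dimension $g$. The sharpness of the bound for
abelian varieties was first proved in \cite{Phi24}, by means of Fontaine's
$\varphi$-modules.
\end{rem}

\end{document}
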